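\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\gc}[2]{[\![#1,#2]\!]}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}

\title[Lie-Rinehart algebras and square zero extensions]
{Lie-Rinehart algebras, square zero extensions,\\
and Batalin-Vilkovisky generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(A,L)$ be an arbitrary Lie-Rinehart algebra. Huebschmann proved that
generators of the Gerstenhaber bracket on $\Lambda_AL$ correspond bijectively
to right $(A,L)$-connections on $A$, with generators of square zero
corresponding to flat connections. We give a short proof. The bracket defines
a square zero extension of $\Lambda_AL$ whose multiplicative sections are the
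generators, and the bijection is the universal property of the exterior
algebra. The statement about flatness is one commutator identity. No
hypothesis on the ground ring or on the $A$-module $L$ is needed. The same
commutators yield the accompanying theorems on homology and duality.
\end{abstract}

\maketitle

\section*{Introduction}

A derivation of an exterior algebra may be prescribed in degrees zero and one.
The classical reason is that derivations are the multiplicative sections of a
trivial square zero extension, so that the universal property of the exterior
algebra applies, cf.\ \cite{Bou}. An operator generating a Gerstenhaber bracket
is not a derivation. On the exterior algebra $\Lambda_AL$ of a Lie-Rinehart
algebra $(A,L)$, such an operator is customarily defined by a formula of
Chevalley-Eilenberg type. One must then show that the formula is well defined
over $A$, although its individual terms are not, and that it generates the
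bracket. This note shows that both verifications can be dispensed with: the
classical argument for derivations applies as soon as the extension is twisted
by the bracket.

The result in question is the main theorem of Huebschmann's paper \cite{Hue98},
Theorem~1 below. It says that \emph{generators of the Gerstenhaber bracket on
$\Lambda_AL$ are classified by right $(A,L)$-connections on $A$} and that
\emph{a generator has square zero precisely when its connection is flat}. We
prove it in its original generality. The proof uses only the definitions and
the identities satisfied by the bracket. In particular it uses neither the
universal algebra of $(A,L)$ nor any of Rinehart's calculations, and the
explicit formula for the generator is obtained at the end, as a consequence.

The other theorems of \cite{Hue98} then follow quickly, and we keep their
numbering. Theorem~2 says that \emph{an exact generator is the differential of
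the Rinehart complex with coefficients in $A$}. For $L$ projective of finite
rank $n$, Theorem~3 says that \emph{right connections on $A$ are equivalent to
left connections on $\Lambda^n_AL$}, and Theorem~4 that \emph{the homology of
the resulting Batalin-Vilkovisky algebra is the cohomology of $L$ with values
in $\Lambda^n_AL$}. The duality theorem of \cite{Hue99} is not needed.

The ingredients have precedents. The passage from a 2-cocycle to a square zero
extension is Hochschild's \cite{Hoc}. That a Gerstenhaber bracket is a
Hochschild cocycle, and a generator a cochain bounding it, is spelled out by
Schechtman \cite[3.5, 3.7]{Sch15}; see also \cite[\S1.1]{KSM}. Batalin and
Bering \cite[\S7]{BB}, starting from a given odd Laplacian $\Delta$, deform a
product by means of an operator of the shape $1+\kappa\theta\Delta$ with
$\theta$ odd. Our treatment of flatness adapts the usual proof of $dd=0$ from
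Cartan's formulas, cf.\ \cite{HS}. What I have not found in the literature is
the use of the twisted extension to \emph{construct} the generator. A final
section compares the argument with earlier ones.

\section{Generators and right connections}

We begin with the definitions. Let $R$ be a commutative ring with $1$ and
$(A,L)$ a \emph{Lie-Rinehart algebra}. Thus $A$ is a commutative $R$-algebra,
and $L$ is both an $A$-module and a Lie algebra over $R$ (in particular
$[\alpha,\alpha]=0$) which acts on $A$ by derivations, subject to
\[
(a\alpha)(b)=a\,\alpha(b),\qquad
[\alpha,a\beta]=\alpha(a)\beta+a[\alpha,\beta].
\]
Throughout, $a,b\in A$ and $\alpha,\beta\in L$. We write $\Lambda=\Lambda_AL$,
denote its product by juxtaposition, and let $u,v,w$ be homogeneous elements
of $\Lambda$.

The theorem concerns the \emph{Gerstenhaber bracket} on $\Lambda$
\cite[Theorem~5]{GS}. This is the $R$-bilinear bracket of degree $-1$ which
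extends the bracket of $L$, has $[\alpha,a]=\alpha(a)$, and satisfies
\begin{align}
[u,v]&=-(-1)^{(|u|-1)(|v|-1)}[v,u],\label{skew}\\
[u,vw]&=[u,v]w+(-1)^{(|u|-1)|v|}v[u,w],\label{leib}
\end{align}
as well as the graded Jacobi identity. Of the latter we need only the case
\begin{equation}\label{jac}
[[\alpha,\beta],u]=[\alpha,[\beta,u]]-[\beta,[\alpha,u]].
\end{equation}
From \eqref{skew} and \eqref{leib} we get $[1,u]=[u,1]=0$ and
\begin{equation}\label{leib2}
[uv,w]=u[v,w]+(-1)^{|v|(|w|-1)}[u,w]v.
\end{equation}
A \emph{generator} is an $R$-linear operator $D$ of degree $-1$ on $\Lambda$
with
\begin{equation}\label{gen}
D(uv)=(Du)v+(-1)^{|u|}uDv+(-1)^{|u|}[u,v].
\end{equation}
It is \emph{exact} when $D^2=0$, and $(\Lambda,D)$ is then a
\emph{Batalin-Vilkovisky algebra}.

A \emph{right $(A,L)$-connection} on $A$ is an $R$-bilinear map
$(b,\alpha)\mapsto b\circ\alpha$ from $A\times L$ to $A$ such that
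\begin{equation}\label{right}
(ab)\circ\alpha=b\circ(a\alpha)=a(b\circ\alpha)-\alpha(a)b.
\end{equation}
It is \emph{flat}, or a \emph{right $(A,L)$-module structure}, when
$b\circ[\alpha,\beta]=(b\circ\alpha)\circ\beta-(b\circ\beta)\circ\alpha$.

Given a product $v=\alpha_1\cdots\alpha_m$ of elements of $L$, we write $v_i$
for the product with the $i$-th factor omitted, and $v_{jk}$ for that with the
$j$-th and $k$-th factors omitted.

\begin{theorem}[Huebschmann]
The formula
\begin{equation}\label{corr}
a\circ\alpha=a\,D\alpha-\alpha(a)
\end{equation}
defines a bijection from the generators $D$ of the Gerstenhaber bracket on
$\Lambda_AL$ onto the right $(A,L)$-connections on $A$. The generator is exact
if and only if the connection is flat. On $v=\alpha_1\cdots\alpha_m$, the
generator belonging to a given connection takes the value
\begin{equation}\label{formula}
Dv=\sum_i(-1)^{i-1}(1\circ\alpha_i)\,v_i
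+\sum_{j<k}(-1)^{j+k}[\alpha_j,\alpha_k]\,v_{jk}.
\end{equation}
\end{theorem}

Before the proof we note that a right connection is determined by the map
$\delta(\alpha)=1\circ\alpha$. Indeed, \eqref{right} with $b=1$ says that
$a\circ\alpha=a\delta(\alpha)-\alpha(a)$ and that
\begin{equation}\label{div}
\delta(a\alpha)=a\delta(\alpha)-\alpha(a).
\end{equation}
Conversely, let $\delta\colon L\to A$ be $R$-linear and satisfy \eqref{div},
and put $b\circ\alpha=b\delta(\alpha)-\alpha(b)$. Then all three members of
\eqref{right} equal $ab\delta(\alpha)-a\alpha(b)-\alpha(a)b$. Right
connections on $A$ thus amount to $R$-linear solutions $\delta$ of
\eqref{div}.

\begin{proof}[Proof of the first half of Theorem 1: the bijection]
Let $E=\Lambda\oplus\e\Lambda$, where $\e$ is a symbol of degree $1$, and
multiply homogeneous elements of $E$ by the rule
\[
(u+\e x)*(v+\e y)=uv+\e\bigl(xv+(-1)^{|u|}uy+(-1)^{|u|}[u,v]\bigr).
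\]
This product is associative. The two ways of evaluating a triple product
visibly agree in the terms free of brackets, and agreement of the remaining
terms means that
\[
[u,v]w+(-1)^{|v|}[uv,w]=(-1)^{|v|}u[v,w]+[u,vw].
\]
By \eqref{leib2} and \eqref{leib}, both sides equal
$[u,v]w+(-1)^{|v|}u[v,w]+(-1)^{|v||w|}[u,w]v$. The degree zero part of $E$ is
the algebra $A$. It is central, since $[a,u]=(-1)^{|u|}[u,a]$, and its unit is
a unit for $E$. So $E$ is a graded $A$-algebra, and the projection
$E\to\Lambda$ is a morphism of graded $A$-algebras.

An $R$-linear section of degree zero of this projection has the form
$u\mapsto u+\e Du$, with $D$ of degree $-1$, and it is the identity on $A$.
Equation \eqref{gen} says exactly that the section is multiplicative. Hence
\emph{generators are the same as sections $\Lambda\to E$ which are morphisms
of graded $A$-algebras}.

By the universal property of the exterior algebra, restriction to $L$
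identifies these sections with the $A$-linear maps $L\to E$ of the form
$f(\alpha)=\alpha+\e\delta(\alpha)$, $\delta(\alpha)\in A$, for which
$f(\alpha)*f(\alpha)=0$. Now
\begin{align*}
f(\alpha)*f(\alpha)
&=\e\bigl(\delta(\alpha)\alpha-\alpha\delta(\alpha)-[\alpha,\alpha]\bigr)=0,\\
a*f(\alpha)&=a\alpha+\e\bigl(a\delta(\alpha)-\alpha(a)\bigr).
\end{align*}
So the condition on squares always holds, and $A$-linearity is \eqref{div}.
Therefore $D\mapsto\delta=D|_L$ is a bijection from the generators onto the
solutions of \eqref{div}, that is, onto the right connections.
\end{proof}

For the second half we work with operators on $\Lambda$. An element of
$\Lambda$ stands for left multiplication by it, and
$\gc XY=XY-(-1)^{|X||Y|}YX$ is the graded commutator. Let $D$ be a generator
and $\delta=D|_L$. Put $\ad_\alpha=[\alpha,\cdot\,]$ and
\[
T_\alpha=\delta(\alpha)-\ad_\alpha,\qquad
F(\alpha,\beta)=\alpha(\delta\beta)-\beta(\delta\alpha)
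-\delta[\alpha,\beta]\in A.
\]
Then
\begin{align}
\gc D\alpha&=T_\alpha,\label{c1}\\
\gc{T_\alpha}\beta&=-[\alpha,\beta],\label{c2}\\
\gc{T_\beta}{T_\alpha}&=T_{[\alpha,\beta]}+F(\alpha,\beta).\label{c3}
\end{align}
The first two identities are \eqref{gen} and \eqref{leib} with $u=\alpha$. For
the third, $\gc{\ad_\alpha}a=\alpha(a)$ and \eqref{jac} show that both sides
equal $\alpha(\delta\beta)-\beta(\delta\alpha)-\ad_{[\alpha,\beta]}$.

\begin{proof}[Proof of the second half of Theorem 1: flatness and the formula]
On $A$ we have $T_\alpha a=a\circ\alpha$. By \eqref{c3}, the connection is
therefore flat if and only if $F=0$. Next, \eqref{c1} gives
$\gc{D^2}\alpha=\gc D{T_\alpha}$. The Jacobi identity for commutators and
\eqref{c1}--\eqref{c3} now yield
\[
\gc{\gc{D^2}\alpha}\beta
=\gc D{\gc{T_\alpha}\beta}-\gc{T_\alpha}{\gc D\beta}
=-T_{[\alpha,\beta]}+\gc{T_\beta}{T_\alpha}=F(\alpha,\beta).
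\]
Written out, this reads
\[
D^2(\alpha\beta u)=F(\alpha,\beta)u+\alpha D^2(\beta u)-\beta D^2(\alpha u)
+\beta\alpha D^2u.
\]
If $D^2=0$, take $u=1$ to get $F=0$. If $F=0$, then $D^2=0$ by induction on
the degree, since $D^2$ vanishes in degrees $0$ and $1$.

Finally, let $v=\alpha_1\cdots\alpha_m$. Since $\gc D{\cdot\,}$ is an odd
derivation of the algebra of operators, \eqref{c1} gives
\begin{equation}\label{tele}
\gc Dv=\sum_i(-1)^{i-1}\alpha_1\cdots\alpha_{i-1}\,T_{\alpha_i}\,
\alpha_{i+1}\cdots\alpha_m .
\end{equation}
Move each $T$ to the right by means of \eqref{c2}. When $T_{\alpha_j}$ passes
$\alpha_k$, it leaves the term $(-1)^{j+k}[\alpha_j,\alpha_k]v_{jk}$.
Evaluating at $1$, where $D1=0$ and $T_\alpha1=1\circ\alpha$, we obtain
\eqref{formula}.
\end{proof}

\noindent{\sc Remark 1.}
The degree one part of $E$ is an extension $0\to A\to E^1\to L\to0$ of
$A$-modules, and the proof identifies the generators with its splittings.
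Hence a generator exists if and only if the class of this extension in
$\Ext^1_A(L,A)$ vanishes, for instance when $L$ is projective.

\smallskip
\noindent{\sc Remark 2.}
The bracket always exists, but a generator need not. The following example is
due to Kr\"ahmer and Rovi \cite{KR}. Let $R$ be a field, $A=R[x,y]/(x,y)^2$
and $L=R\alpha$, with $x\alpha=y\alpha=0$, $\alpha(x)=y$ and $\alpha(y)=0$.
Then \eqref{div} would force $y=x\delta(\alpha)$, which is impossible.

\smallskip
To state the homological consequence we recall Rinehart's complex
\cite[\S4]{Rin}. Let $U$ be the universal algebra of $(A,L)$; its left and
right modules are the left and right $(A,L)$-modules. The complex $K(A,L)$ is
$U\otimes_A\Lambda$, with the $U$-linear differential given on
$v=\alpha_1\cdots\alpha_m$ by
\begin{equation}\label{rin}
d(1\otimes v)=\sum_i(-1)^{i-1}\alpha_i\otimes v_i
+\sum_{j<k}(-1)^{j+k}\,1\otimes[\alpha_j,\alpha_k]v_{jk}.
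\end{equation}
Rinehart proved that, for $L$ projective over $A$, this is a projective
resolution of the left $U$-module $A$. We use his theorem only to recognize
homology groups as $\Tor$ and $\Ext$. Given an exact generator $\partial$, let
$A_\partial$ be the right $U$-module furnished by Theorem~1.

\begin{theorem}[Huebschmann]
For an exact generator $\partial$, the canonical isomorphism
$A_\partial\otimes_UK(A,L)\cong\Lambda$ carries $1\otimes d$ to $\partial$. If
$L$ is projective over $A$, the homology of $(\Lambda,\partial)$ is therefore
$\mathrm H_*(L,A_\partial)=\Tor^U_*(A_\partial,A)$.
\end{theorem}

\begin{proof}
The isomorphism sends $1\otimes1\otimes v$ to $v$ and
$1\otimes\alpha_i\otimes v_i$ to $(1\circ\alpha_i)v_i$. It thus turns
\eqref{rin} into \eqref{formula}. The products $v$ generate $\Lambda$
additively in positive degrees, and both differentials vanish in degree zero.
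\end{proof}

\section{Duality via the exterior product}

In this section $L$ is finitely generated and projective over $A$, of constant
rank $n$, and $P=\Lambda^n_AL$. Then $\Lambda^{n+1}_AL=0$, and $P$ is
projective of rank one, so that $\Hom_A(P,P)=A$. An \emph{$(A,L)$-connection}
on $P$ is an $R$-bilinear map $(\alpha,x)\mapsto\nabla_\alpha x$ with
\begin{equation}\label{left}
\nabla_\alpha(ax)=\alpha(a)x+a\nabla_\alpha x,\qquad
\nabla_{a\alpha}x=a\nabla_\alpha x.
\end{equation}
It is \emph{flat}, or a \emph{left $(A,L)$-module structure}, when
$\gc{\nabla_\alpha}{\nabla_\beta}=\nabla_{[\alpha,\beta]}$. We also write
$C=\Hom_A(P,A)$, and $(\xi\alpha)(x)=\xi([\alpha,x])-\alpha(\xi(x))$ for
$\xi\in C$. This is the dualizing module of \cite{Hue99}; it serves here only
to put the formulas into the shape they have in \cite{Hue98}.

\begin{theorem}[Huebschmann]
The formula
\begin{equation}\label{nabla}
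\nabla_\alpha x=[\alpha,x]-(1\circ\alpha)x,\qquad x\in P,
\end{equation}
defines a bijection between right $(A,L)$-connections on $A$ and
$(A,L)$-connections on $P$, under which flat connections correspond to flat
ones. For $\phi\in\Hom_A(P,P)=A$ and $\psi\in\Hom_A(C,A)=P$, corresponding
connections satisfy
\begin{equation}\label{both}
(\phi\circ\alpha)(x)=\phi([\alpha,x])-\nabla_\alpha(\phi(x)),\qquad
(\nabla_\alpha\psi)(\xi)=\psi(\xi\alpha)-\psi(\xi)\circ\alpha.
\end{equation}
\end{theorem}

\begin{proof}
The first identity in \eqref{left} says that $\ad_\alpha-\nabla_\alpha$ is
$A$-linear on $P$. Equivalently, $\nabla_\alpha=\ad_\alpha-\delta(\alpha)$ for
a unique $R$-linear map $\delta\colon L\to A$. For $x\in P$ we have
$\alpha x=0$, whence $0=[a,\alpha x]=-\alpha(a)x-\alpha[a,x]$. So
\eqref{leib2} gives
\[
[a\alpha,x]=a[\alpha,x]+\alpha[a,x]=a[\alpha,x]-\alpha(a)x.
\]
The second identity in \eqref{left} is therefore equivalent to \eqref{div},
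and the bijection follows. Since $\nabla_\alpha=-T_\alpha$ on $P$, identity
\eqref{c3} gives
$\gc{\nabla_\alpha}{\nabla_\beta}-\nabla_{[\alpha,\beta]}=-F(\alpha,\beta)$.
As $P$ is faithful, $\nabla$ is flat if and only if $F=0$.

For $\phi=a$, both sides of the first formula in \eqref{both} equal
$(a\delta(\alpha)-\alpha(a))x$. For $\psi$ the evaluation at $x$, both sides
of the second equal $\xi([\alpha,x])-\delta(\alpha)\xi(x)$.
\end{proof}

Together with Theorem~1, this gives the following.

\begin{corollary}
The relation $(D\alpha)x=[\alpha,x]-\nabla_\alpha x$ matches the generators
$D$ of the bracket on $\Lambda_AL$ bijectively with the $(A,L)$-connections
$\nabla$ on $P$, and the exact generators with the flat connections. \qed
\end{corollary}

Now let $\nabla$ be flat, let $P_\nabla$ be the resulting left $U$-module, and
let $\partial$ be the corresponding exact generator. The cohomology
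$\mathrm H^*(L,P_\nabla)=\Ext^*_U(A,P_\nabla)$ is computed by the complex
$\Hom_U(K(A,L),P_\nabla)=\Hom_A(\Lambda,P)$, whose differential is
\[
(d\omega)(v)=\sum_i(-1)^{i-1}\nabla_{\alpha_i}\omega(v_i)
+\sum_{j<k}(-1)^{j+k}\omega([\alpha_j,\alpha_k]v_{jk}).
\]
For $u$ of degree $n-q$, define $\omega_u\in\Hom_A(\Lambda^q_AL,P)$ by
$\omega_u(v)=vu$.

\begin{theorem}[Huebschmann]
The map $u\mapsto(-1)^{q(q+1)/2}\omega_u$ is an isomorphism of complexes from
$(\Lambda,\partial)$ onto $(\Hom_A(\Lambda,P),d)$. It induces natural
isomorphisms
\[
\mathrm H_{n-q}(\Lambda,\partial)=\mathrm H_{n-q}(L,A_\partial)
\cong\mathrm H^q(L,P_\nabla).
\]
\end{theorem}

\begin{proof}
The map is $A$-linear and involves no choices. It is bijective, because
bijectivity is a local property and is clear for free $L$. In \eqref{tele},
move each $T$ to the left rather than to the right. By \eqref{c2} the result
is
\[
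\gc\partial v=\sum_i(-1)^{i-1}T_{\alpha_i}v_i
-\sum_{j<k}(-1)^{j+k}[\alpha_j,\alpha_k]v_{jk}.
\]
Take $v$ of degree $q+1$ and apply this operator to $u$. Since $vu=0$, the
left-hand side gives $(-1)^qv\,\partial u$. Since $v_iu\in P$, where
$T_\alpha=-\nabla_\alpha$, the right-hand side gives $-(d\omega_u)(v)$. Hence
$d\omega_u=(-1)^{q+1}\omega_{\partial u}$, and the factor $(-1)^{q(q+1)/2}$
absorbs the sign. Theorem~2 completes the proof.
\end{proof}

\section{Comparisons and concluding remarks}

\noindent(3.1) {\sc Arbitrary modules.}
The proof of Theorem~1 in \cite{Hue98} takes \eqref{formula} as the definition
of $D$ and proceeds in three steps.
\begin{enumerate}
\item[(i)] The formula is shown to be well defined on $\Lambda_AL$, by
repeating Rinehart's calculation for \eqref{rin} or by reducing to it through
an auxiliary Lie-Rinehart algebra.
\item[(ii)] The operator is lifted to $\Lambda_RL$ and split into two
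summands, neither of which descends, and a product rule is worked out for each.
\item[(iii)] The equivalence of exactness and flatness is referred to a
further calculation.
\end{enumerate}
Above, (i) and (ii) are replaced by the associativity of $E$ and two products
in degrees at most one, and (iii) by a single double commutator. Both proofs
start from the same Gerstenhaber bracket. The case of exact generators is also
stated in \cite[1.2]{Sch15}, with reference to \cite{Kos}, \cite{Sch98} and
\cite[\S11]{GMS}. In \cite[3.8]{Sch15} the Hochschild equation for a generator
is restricted to degree one, where it becomes \eqref{div} up to sign
conventions. The algebra $E$ provides the passage in the opposite direction.

\smallskip
\noindent(3.2) {\sc Geometric constructions.}
The Corollary is due to Koszul \cite{Kos} for vector fields on a manifold and
to Xu \cite{Xu} for Lie algebroids; see also \cite{Sch98} and \cite{MN}. These
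results concern locally free modules of finite rank and do not cover
Theorem~1 for a general $L$. Kosmann-Schwarzbach and Monterde \cite{KSM} obtain
a generator as half the divergence of the Hamiltonian derivation. This
requires $2$ to be invertible, and a divergence to be given beforehand on the
derivations of the whole graded algebra. The construction in Section~1 needs
only $\delta\colon L\to A$.

\smallskip
\noindent(3.3) {\sc The pairing.}
The isomorphism of complexes in Theorem~4 is, up to signs, that of
\cite[Theorem~1.8]{Hue00}, where it is verified in a local basis. Remark~1.9
of that paper points out the role of the identity $vu=0$. In the present
approach, this isomorphism and formula \eqref{formula} come from the one
identity \eqref{tele}, according as the operators $T_\alpha$ are moved to the
left or to the right.

\end{document}
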